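\documentclass[aps,prd,nofootinbib,tightenlines,preprint,eqsecnum,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\B}{\mathrm{B}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rsum}{\sum\nolimits^{*}}

\begin{document}

\title{Casimir Energy of a Dilute Dielectric Cylinder through Fourth Order
in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir energy of a dilute dielectric cylinder is known to be zero in the
first two orders of the contrast. We evaluate the zeta-regularized mode sum
exactly in the next two orders, with independent contrasts in permittivity and
permeability. The third order consists of a pole and an elementary finite
part. The fourth order, which is the leading term in the mean energy of a rod
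and the complementary cavity, is finite, strictly negative, and expressible
through $\Gamma(1/4)^8$.
\end{abstract}

\maketitle

\section{Motivation}

The pairwise sum of retarded van der Waals energies in a dielectric cylinder
has a vanishing finite part \cite{MNN,barton}. Cavero-Pel\'aez and Milton
\cite{CPM} obtained the same zero from the Green's dyadic, and Romeo and
Milton \cite{RM} showed by mode summation that the zeta-regularized energy
vanishes through order $(\varepsilon-1)^2$. The second order is also zero when
the speed of light is the same inside and outside \cite{MNN,KR}. The leading
Casimir energy of a dilute cylinder must therefore be sought in higher orders.

Little is known about those orders. Bordag and Pirozhenko \cite{BP} found that
a logarithmic divergence sets in at third order, as it also does for a
semitransparent shell \cite{CMK}. For equal light speeds, Nesterenko and
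Pirozhenko \cite{NP} computed a negative fourth-order coefficient numerically
(see also Ref.~\cite{KR}). To our knowledge, no closed form has been given for
that number, and no finite term beyond second order has been obtained for
unequal speeds. The difficulty is that the addition theorem used in
Refs.~\cite{KR,CPM,RM} reduces sums of four Bessel functions to gamma
functions, whereas the next two orders involve six and eight.

Here we calculate both orders exactly, for any two nondispersive media of
small contrast. Integration by parts in the radial variable, combined with a
shift of the azimuthal number, is enough to determine the third order. It
reduces the fourth order to two sums, which we then evaluate. The results are
Eqs.~\eqref{E3}, \eqref{E4} and \eqref{Cfinal}. They are statements about the
coefficients of the dilute expansion, regularized as in Ref.~\cite{RM}; we do
not study the convergence of that expansion.

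Several of our tools have precedents in work on moments of Bessel functions of
order zero. These include integration-by-parts recurrences \cite{BS},
reduction to elliptic integrals \cite{BBBG}, contour rotations \cite{ZhouW}
and quadratic relations \cite{FSY}. The present problem requires, in addition,
control of the sum over all orders.

\section{Mode sum}

Consider a cylinder of radius $a$ with constants $(\varepsilon_1,\mu_1)$ in a
medium with constants $(\varepsilon_2,\mu_2)$. Put
\begin{equation}
\hat\varepsilon=\frac{\varepsilon_1}{\varepsilon_2}=e^{\lambda+\eta},\qquad
\hat\mu=\frac{\mu_1}{\mu_2}=e^{\lambda-\eta},\qquad
c_i=(\varepsilon_i\mu_i)^{-1/2},\qquad \bar c=\sqrt{c_1c_2}.
\end{equation}
We expand in $\lambda$ and $\eta$ at fixed $\bar c$. Exchanging the two media
reverses the signs of both parameters. With a frequency scale $\Lambda$, the
regularized energy per unit length is
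\begin{equation}
\E(s)=\frac{\hbar\Lambda^{s+1}}{2}\int\frac{dk}{2\pi}\sum_{m,p}
\omega_{m,p,k}^{-s}
=\hbar\Lambda^{s+1}\frac{s\sin(\pi s/2)}{4\pi^2}
\sum_{m\in\mathbb Z}\int_{-\infty}^\infty dk\int_0^\infty
\frac{d\zeta}{\zeta^{s+1}}\ln f_m ,
\label{def}
\end{equation}
to be continued to $s=-1$ \cite{RM,BP,Nest}. At imaginary frequency $i\zeta$
the mode function \cite{MNN,RM} is
\begin{equation}
f_m=\Bigl(\hat\mu\frac{x_2}{x_1}\mathsf A-\frac{x_1}{x_2}\mathsf B\Bigr)
\Bigl(\hat\varepsilon\frac{x_2}{x_1}\mathsf A-\frac{x_1}{x_2}\mathsf B\Bigr)
+m^2\frac{(x_1^2-x_2^2)(\hat\varepsilon\hat\mu x_2^2-x_1^2)}{x_1^2x_2^2}\,
\mathsf C^2 ,
\end{equation}
where $x_i=a(k^2+\zeta^2/c_i^2)^{1/2}$ and
\[
\mathsf A=x_1I_m'(x_1)K_m(x_2),\qquad
\mathsf B=x_2I_m(x_1)K_m'(x_2),\qquad
\mathsf C=I_m(x_1)K_m(x_2).
\]
Writing $x_{1,2}=ye^{\pm\tau/2}$ and $\sigma=\lambda-2\tau$, we have
\begin{equation}
\begin{gathered}
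e^{-\lambda}f_m=D^2+R,\qquad
D=e^{\sigma/2}\mathsf A-e^{-\sigma/2}\mathsf B,\\
R=-2(\cosh\eta-1)\mathsf A\mathsf B
+2m^2(\cosh\lambda-\cosh\sigma)\mathsf C^2 .
\end{gathered}
\end{equation}

Introduce polar coordinates $a\zeta/\bar c=\rho\cos\alpha$,
$ak=\rho\sin\alpha$, and let $w=\cos^2\alpha$. Then
$x_{1,2}^2=\rho^2[1+w(e^{\pm\lambda}-1)]$. Hence
$\tau=\lambda w+O(\lambda^3)$ is odd in $\lambda$, while
$\rho/y=1+O(\lambda^2)$ is even and independent of $y$.
Equation \eqref{def} becomes
\begin{equation}
\E(s)=\frac{\hbar\bar c}{a^2}\Bigl(\frac{\Lambda a}{\bar c}\Bigr)^{s+1}
\frac{s\sin(\pi s/2)}{4\pi^2}\,\B\Bigl(\frac12,-\frac s2\Bigr)
\sum_{j\ge1}\overline{\av{F_j}_d},\qquad d=1-s\equiv2+\delta .
\label{Es}
\end{equation}
Here $F_j$ is the term of order $j$ in $(\rho/y)^d\ln(D^2+R)$, and
\begin{equation}
\av{F}_d=\sum_{m\in\mathbb Z}\int_0^\infty dy\,y^{d-1}F,\qquad
\overline{w^n}=\prod_{i=1}^n\frac{2i-1+\delta}{2i+\delta}.
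\label{avs}
\end{equation}
The bar is the angular average with weight $\cos^\delta\alpha$. We have
dropped the constant $\lambda$ from $\ln f_m$, since pure powers of $y$
integrate to zero in analytic regularization.

To describe the $F_j$, let $\theta=y\,d/dy$ and
\begin{equation}
\begin{gathered}
M=m^2,\qquad Y=y^2,\qquad q=M+Y,\\
U=I_m(y)K_m(y),\qquad G=\half\theta U,\qquad
H=qU-\theta I_m\,\theta K_m,\qquad W=mU.
\end{gathered}
\end{equation}
Bessel's equation reads $\theta^2I_m=qI_m$, and likewise for $K_m$. Each
Taylor coefficient of $D$ is therefore a combination of $U,G,H$ and the
Wronskian $K_m\theta I_m-I_m\theta K_m=1$, with coefficients polynomial in $M$
and $Y$. The first three are symmetric under $I\leftrightarrow K$, and the
Wronskian is antisymmetric. This interchange, together with
$\lambda\to-\lambda$, reverses $D$ and preserves $R$. It follows that $F_j$ is
a polynomial in $U,G,H$ containing only the degrees $j,j-2,\dots$. The first
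terms are $D=1+\lambda X+\cdots$ and $R=V+\eta^2/4+\cdots$, with
\begin{equation}
X=(1-2w)G+wH,\qquad V=4\lambda^2w(1-w)W^2-\eta^2G^2 .
\end{equation}
Consequently
\begin{align}
F_3&=\tfrac23\lambda^3X^3-2\lambda XV+(\text{degree }1),\label{F3}\\
F_4&=-\half\lambda^4X^4+3\lambda^2X^2V-\half V^2+(\text{degrees }2,0).
\label{F4}
\end{align}

The continuation of $\av F_d$ is the usual one. For $\re d>0$ each integral
converges at the origin, and its upper end is continued by means of the
large-$y$ expansion. The Debye expansion \cite{Olver} of a monomial of degree
$N$ is a series in $m^iY^kq^{-l-N/2}$, uniform as $q\to\infty$. For $F$ even
in $m$, the integrals thus have a large-$|m|$ expansion in powers $|m|^{d+n}$
with $n\equiv N \pmod 2$. These powers are summed with the Riemann function
$\zeta_R$. We shall use three consequences.
\begin{enumerate}
\item[(i)] $\av{\theta F}_d=-d\av F_d$ and $\av{YF}_d=\av F_{d+2}$.
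\item[(ii)] The index $m$ may be shifted, since for noninteger $d$ the
large-$|m|$ expansions have no constant term.
\item[(iii)] For even $N$, $\av F_d$ is regular at $d=2,4,\dots$, and a pole
at $d=0$ can come only from $y\to0$. Indeed, $\zeta_R(1)$ does not occur. The
large-$y$ poles of the individual integrals have residues polynomial in $M$,
and these sum to zero because $1+2\zeta_R(0)=0$ and $\zeta_R(-2n)=0$ for
$n\ge1$.
\end{enumerate}

The algebra is simplest in a symbolic notation. Substitute
$u=t_1I_m+t_2K_m$ and $v=\theta u-mu$ in a form of degree $2N$ in $u,v$, and
let the form stand for its coefficient of $(t_1t_2)^N$ divided by
$\binom{2N}{N}$. Thus $u^{2N}$ stands for $U^N$, and
\begin{equation}
U=u^2,\qquad G=uv+mu^2,\qquad H=Yu^2-v^2-2muv .
\label{symb}
\end{equation}
A monomial of degree $N$ in $U,G,H$ differs from the corresponding product of
the forms \eqref{symb} only by terms of degree $N-2$. To see this, regard both
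as polynomials in the vectors $(I_m,\theta I_m)$ and $(K_m,\theta K_m)$. They
are symmetric in these vectors and agree when the vectors are parallel, so
their difference is divisible by the square of the Wronskian.

From $\theta u=mu+v$ and $\theta v=Yu-mv$ we get
\begin{equation}
\theta(u^{2N-k}v^k)=2(N-k)m\,u^{2N-k}v^k+(2N-k)u^{2N-k-1}v^{k+1}
+kYu^{2N-k+1}v^{k-1}.
\label{ladder}
\end{equation}
By (i), this lowers the power of $v$ step by step. Every form is thereby
reduced to the moments
\begin{equation}
[\,p\,]_d\equiv\av{p(M,Y)\,U^N}_d ,
\end{equation}
where $p$ is a polynomial; odd powers of $m$ cancel in the sum. For the forms
$A_k=U^{N-k}H^k$ and $B_k=GU^{N-k-1}H^k$, the symbolic identity $G^2=qU^2-UH$
puts the same rule in the convenient shape
\begin{equation}
\begin{split}
\theta A_k&=2(N-k)B_k+2kYA_{k-1},\\
\theta B_k&=2(N-k)qA_k-(2N-2k-1)A_{k+1}+2kYB_{k-1}.
\end{split}
\label{AB}
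\end{equation}

Relations among the moments come from (ii). By the Bessel recurrences, the
substitution $m\to-m-1$ sends $(u,v)$ to $(v/y,yu)$ and $t_2$ to $-t_2$. So
for any polynomial $g$,
\begin{equation}
\av{g(m)\,u^{N-k}v^{N+k}}_d=(-1)^N\av{g(-m-1)\,Y^ku^{N+k}v^{N-k}}_d .
\label{refl}
\end{equation}

\subsection{First and second order}

We first show that all terms of degree $N\le2$ can be discarded. Terms of
degree zero are pure powers. For $N=1$, take $k=0$ and $g=(m+\half)^{2j}$ in
Eq.~\eqref{refl}. Since $uv$ reduces to $-(d/2+m)u^2$, this expresses
$(d/2+j)[M^j]_d$ through lower powers of $M$. By induction, all moments of
degree one vanish identically in $d$.

For $N=2$, take $k=0$ and $g=(m+\half)^{2j+1}$. The form $u^2v^2$ reduces to
$[(d+4m)(d+2m)/12-Y/3]u^4$. Thus $[d/2+(2j+1)/3][M^{j+1}]_d$ is a combination
of $[M^i]_d$ and $[M^i]_{d+2}$ with $i\le j$. Every moment at $d=2$ is then a
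combination of $[1]_2,[1]_4,\dots$. As in Refs.~\cite{KR,RM}, the addition
theorem gives
\begin{equation}
[1]_d=\int_0^\pi\frac{d\psi}{\pi}\int_0^\infty dy\,y^{d-1}K_0^2(2y\sin\psi)
=\frac{\Gamma^4(d/2)\,\Gamma\bigl(\frac{1-d}{2}\bigr)}
{8\sqrt\pi\,\Gamma(d)\,\Gamma(1-d/2)},
\end{equation}
which vanishes at all these points.

This recovers the known zeros of the first two orders. It also shows that only
the terms displayed in Eqs.~\eqref{F3} and \eqref{F4} contribute, and that
they may be read as symbolic forms.

\subsection{Third order}

Let $N=3$. We use Eq.~\eqref{refl} with $(k,g)=(0,1)$, $(0,m^2+m)$ and
$(1,2m+1)$. After reduction by Eq.~\eqref{ladder}, and use of the first
relation in the third, the results are
\begin{subequations}
\label{R}
\begin{align}
44d\,[M]&=4(4d+5)[Y]-d^3[1],\label{R1}\\
4(11d+12)[M^2]&=4(4d+23)[MY]-d^2(d+12)[M],\\
4d\,[M^2]&=(26d+64)[MY]-6[Y^2]+(d+2)^2[Y]-d^3[M].
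\end{align}
\end{subequations}
All moments here are taken at $d$. Adjoining Eq.~\eqref{R1} at $d+2$ and
eliminating, we find
\begin{gather}
d^6[1]-\bigl\{43(d+1)^4+50(d+1)^2+3\bigr\}[Y]+48(3d+5)(3d+7)[Y^2]=0,
\label{rec3}\\
24(d+2)[q^2]=4d^2(d-3)[M]+\half(d+2)^2(3d-4)[Y].\label{q2}
\end{gather}

The initial values are supplied by the poles at $d=0$. Let $\ell=\ln2-\gamma$,
with $\gamma$ Euler's constant. As $y\to0$ we have $U\simeq\ell-\ln y$ for
$m=0$. For $m\ne0$ we have $U\to1/(2|m|)$, which is also the limit of the
leading Debye term $1/(2\sqrt q)$. Hence
\begin{equation}
\begin{split}
d^3[1]_d&=\frac6d+6\ell+o(1),\\
d\,[M]_d&=\frac d8\,\zeta_R(1-d)\,\B\Bigl(\frac d2,\frac{3-d}2\Bigr)+o(1)
=-\frac1{4d}-\frac{\ell-1}{4}+o(1).
\end{split}
\end{equation}
Equation \eqref{R1} at $d=\delta$ now yields
\begin{equation}
\sum_m\int_0^\infty dy\,y^{1+\delta}(I_mK_m)^3
=-\frac14\Bigl(\frac1\delta+\ell-3\Bigr)+O(\delta).
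\end{equation}
The other moments follow from Eq.~\eqref{rec3} at $d=\delta$ and $2+\delta$,
together with Eqs.~\eqref{R1} and \eqref{q2}. We list them at $d=2+\delta$, in
units of $Z=-\frac14(\delta^{-1}+\ell)$ and through first order in $\delta$:
\begin{equation}
\begin{aligned}
[1]&=1-3\delta,&
[Y^2]&=\tfrac{32}{1365}-\tfrac{67016}{6831825}\delta,\\
[Y]&=\tfrac{2}{35}-\tfrac{251}{3675}\delta,&
[Yq]&=\tfrac{16}{1155}-\tfrac{316}{444675}\delta,\\
[M]&=-\tfrac{2}{35}+\tfrac{496}{3675}\delta,\qquad&
[q^2]&=\tfrac{2}{105}-\tfrac{24}{1225}\delta .
\end{aligned}
\end{equation}

Equations \eqref{AB}, \eqref{R1} and \eqref{q2} give
\begin{equation}
\av{B_0}=-\frac d6[1],\qquad
\av{A_1}=\frac65[q]-\frac{d^2}{30}[1],\qquad
\av{A_2}=-\frac{4d^2[M]}{3(d+2)}-\frac{d+2}{3}[Y].
\end{equation}
They also give $\av{B_2}=-\frac d2\av{A_2}-2\av{YA_1}$ and
$\av{A_3}=-\frac6d\av{YA_2}$. The monomials in Eq.~\eqref{F3} are
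$W^2G=MB_0$, $W^2H=MA_1$, $G^2H=qA_1-A_2$, $GH^2=B_2$, $H^3=A_3$ and $G^3$.
For the last, $\av{u^3v^3}=0$ says that $\av{G^3}=-3\av{W^2G}$. In units of
$Z$, therefore,
\begin{equation}
\begin{gathered}
\av{G^3}=-3\av{W^2G}=-\frac2{35}+\frac{391\,\delta}{3675},\qquad
\av{G^2H}=\frac{4\delta}{105},\qquad
\av{H^3}=\frac{192}{5005}+\frac{209424\,\delta}{5005^2},\\
\av{GH^2}=\frac{32}{1155}+\frac{13504\,\delta}{1155^2},\qquad
\av{W^2H}=\frac{16}{1155}-\frac{44068\,\delta}{1155^2}.
\end{gathered}
\label{tab3}
\end{equation}
Taking the angular average with Eq.~\eqref{avs}, we obtain
\begin{equation}
\overline{\av{F_3}}=Z\Bigl[\lambda^3\Bigl(-\frac{64}{5005}
+\frac{3314096}{75150075}\,\delta\Bigr)
+\frac{2\delta}{21}\lambda\eta^2\Bigr]+O(\delta).
\end{equation}
The prefactor in Eq.~\eqref{Es} is
$(\hbar\bar c/4\pi a^2)\{1+\delta[1-\ln(2\Lambda a/\bar c)]+O(\delta^2)\}$.
The third-order energy is thus
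\begin{equation}
\E_3(s)=-\frac{\hbar\bar c}{\pi a^2}\left\{\frac{4\lambda^3}{5005}
\left[\frac1{s+1}+\ln\frac{\Lambda a}{\bar c}+\gamma
+\frac{147071}{60060}\right]+\frac{\lambda\eta^2}{168}\right\}+O(s+1).
\label{E3}
\end{equation}

\subsection{Fourth order: a recurrence in $m$}

From now on $N=4$. The basic quantity is
\begin{equation}
b(m)=\int_0^\infty dy\,y\,[I_m(y)K_m(y)]^4 ,
\end{equation}
which is analytic for $\re m>-1/4$. For real $m\to+\infty$, the Debye series
gives an expansion in even powers of $1/m$ beginning with $1/(32m^2)$. Let
$\Delta g(m)=g(m+\half)-g(m-\half)$, and define
\begin{equation}
Lg=\Delta(P\Delta g)+Qg,\qquad
P(\nu)=\nu(9\nu^2-\tfrac14)(16\nu^2-1),\qquad Q(m)=64m(8m^2+1).
\end{equation}
We now show that
\begin{equation}
Lb=-2m .
\label{rec}
\end{equation}

Fix a real $m>1$, and let $\alpha_k(d)$ be the finite part of
$\int_0^\infty dy\,y^{d-1}u^{8-k}v^k$. Then $b(m)=\alpha_0(2)$ and
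$b(m+1)=\alpha_8(-6)$. Write $\doteq$ for equality up to a polynomial in $m$.
In the cases needed below, Eq.~\eqref{ladder} gives
\begin{equation}
[d+(8-2k)m]\,\alpha_k(d)+(8-k)\,\alpha_{k+1}(d)+k\,\alpha_{k-1}(d+2)\doteq0 .
\label{alph}
\end{equation}
Indeed, the boundary terms at infinity are polynomials in $m$. At the origin
$u^{8-k}v^k=O(y^{2k-8})$ for $k\ge4$, so the only boundary term met there is a
constant, at $(k,d)=(4,0)$.

The cases $(k,d)=(8,-6),(8,-4),(8,-2),(7,-4),(7,-2),(6,-2)$ combine, with
coefficients polynomial in $m$, into
\[
P(m+\half)\,b(m+1)\doteq18\alpha_7(0)+\tfrac{63}2(4m+1)\alpha_6(0)
+21(3m+1)(4m+1)\alpha_5(0).
\]
The cases $(6,0),(5,0),(4,0),(4,2)$ turn the right side into
\[
-(360m^2+168m+21)\alpha_3(2)-(270m+\tfrac{51}2)\alpha_4(2)+54\alpha_3(4).
\]
Lowering $k$ to zero then gives
\begin{equation}
\begin{split}
P(m+\half)\,b(m+1)\doteq{}&\tfrac1{70}(2m+1)(3m+1)(4m+1)(420m^2+83m+18)\,b(m)\\
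&+\tfrac{288}{35}\bigl[(4m^2-1)\alpha_0(4)+2\alpha_0(6)\bigr].
\end{split}
\end{equation}
Repeating the calculation with $v=\theta u+mu$ gives the same formula for
$b(m-1)$, with $m\to-m$ in the coefficients. The last bracket cancels in the
difference, which reads
\[
P(m+\half)b(m+1)+P(m-\half)b(m-1)\doteq(288m^5+182m^3+7m)\,b(m).
\]
This says that $Lb$ is a polynomial. Since $Lm^{-2}=-64m+O(1/m)$, the
large-$m$ expansion identifies it as $-2m$. Equation \eqref{rec} extends to
complex $m$ by analyticity. By symmetry, the sequence $b_n=b(|n|)$ satisfies
it for all $n\in\mathbb Z$.

\subsection{Fourth order: reduction to two sums}

For a sequence having the same expansion in integer powers of $n$ at
$\pm\infty$, let $\rsum$ denote the symmetric sum over $\mathbb Z$ after
removal of the polynomial part. This operation is shift invariant, and
$[M^j]_2=\rsum n^{2j}b_n\equiv S_{2j}$. In particular,
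\begin{equation}
S_0=\sum_{n\in\mathbb Z}b_n,\qquad
S_2=\sum_{n\in\mathbb Z}\Bigl(n^2b_n-\frac1{32}\Bigr).
\end{equation}
Multiplying Eq.~\eqref{rec} by $n$ or $n^3$ and summing by parts gives
\begin{equation}
1232S_4+385S_2+6S_0=0,\qquad 3536S_6+3829S_4+552S_2+6S_0=0 .
\label{Srel}
\end{equation}
Equation \eqref{refl} with $(k,g)=(0,2m+1)$ and $(1,1)$ gives
\begin{subequations}
\label{T}
\begin{align}
&d^4[1]+20d^2(2d+7)[M]-4(10d^2+25d+18)[Y]\nonumber\\
&\qquad+(800d+384)[M^2]-(880d+2272)[MY]+144[Y^2]=0,\\
&d^5[1]+140d^3[M]-4(20d^3+85d^2+138d+80)[Y]\nonumber\\
&\qquad+384d\,[M^2]-64(83d+130)[MY]+64(16d+45)[Y^2]=0.\label{T2}
\end{align}
\end{subequations}

Further relations come from $d\to0$. In that limit $d^5[1]\to24$, from the
$m=0$ term, while $d^3[M]\to0$ and $d[M^2]\to\zeta_R(0)/8=-1/16$. These
contributions cancel in Eq.~\eqref{T2}, leaving
\begin{equation}
S_0+26S_2-9[Y]_2=0 .
\label{T0}
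\end{equation}
Next, Eq.~\eqref{AB} gives $d\av{M^jA_4}_d=-8\av{M^jA_3}_{d+2}$. At $y=0$ the
form $A_4$ is a constant multiple of $m^4$, and $\zeta_R(-4-2j)=0$. By (iii),
\begin{equation}
\av{A_3}_2=\av{MA_3}_2=0 .
\label{A3}
\end{equation}

Equations \eqref{Srel} and \eqref{T0}, with Eqs.~\eqref{T} at $d=2$, fix the
moments at most quadratic in $M,Y$. The first of Eqs.~\eqref{A3} then fixes
$[q^3]$. The value of $S_6$ and Eqs.~\eqref{T} at $d=4$ fix the other cubic
moments. The solution at $d=2$ is
\begin{equation}
\begin{aligned}
[Y]&=\tfrac19S_0+\tfrac{26}9S_2,&
[q^3]&=\tfrac{731}{29568}S_0+\tfrac{191}{256}S_2,\\
[M^2]&=-\tfrac3{616}S_0-\tfrac5{16}S_2,&
[Yq^2]&=\tfrac{13007}{576576}S_0+\tfrac{3235}{4992}S_2,\\
[MY]&=-\tfrac{25}{2772}S_0-\tfrac5{24}S_2,\qquad&
[Y^2q]&=\tfrac{12871}{480480}S_0+\tfrac{3259}{4160}S_2,\\
[Y^2]&=\tfrac{17}{462}S_0+\tfrac{37}{36}S_2,&
[Y^3]&=\tfrac{138173}{4084080}S_0+\tfrac{34297}{35360}S_2 .
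\end{aligned}
\end{equation}

To pass to the monomials of Eq.~\eqref{F4}, we use $G^2=qU^2-UH$ and
Eq.~\eqref{AB}. The latter gives
\[
\av{A_1}_d=\tfrac87[q]-\tfrac{d^2}{56}[1],\qquad
\av{A_2}_d=\tfrac{48}{35}[q^2]-\tfrac{5d^2}{84}[q]-\tfrac{85d+78}{420}[Y]
+\tfrac{d^4}{1680}[1].
\]
With Eq.~\eqref{A3}, it also gives $\av{B_3}_2=-3\av{YA_2}_2$ and
$\av{A_4}_2=-8\av{YA_2}_2-4\av{Y^2A_1}_2$. The coefficients of $S_0$ and $S_2$
in $\av{\,\cdot\,}_2$ are then as follows:
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccc}
&G^4&G^3H&G^2H^2&GH^3&H^4&W^2G^2&W^2GH&W^2H^2&W^4\\ \hline
S_0&-\frac1{56}&-\frac1{28}&-\frac5{1386}&\frac{137}{3003}&
\frac{4226}{45045}&\frac1{504}&\frac{23}{2772}&\frac{19}{1638}&-\frac3{616}\\
S_2&-\frac{13}{16}&-\frac98&-\frac1{12}&\frac{37}{26}&
\frac{557}{195}&\frac7{48}&\frac7{24}&\frac{61}{156}&-\frac5{16}
\end{array}
\end{equation}
There is no pole, so the angular average can be taken at $\delta=0$. Up to
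terms of lower degree,
\begin{align}
\overline{F_4}={}&\lambda^4\bigl(-\tfrac3{16}G^4+\tfrac38G^3H
-\tfrac{21}{32}G^2H^2+\tfrac{15}{32}GH^3-\tfrac{35}{256}H^4\nonumber\\
&\qquad+\tfrac38W^2G^2-\tfrac38W^2GH+\tfrac{15}{32}W^2H^2
-\tfrac3{16}W^4\bigr)\nonumber\\
&+\lambda^2\eta^2\bigl(-\tfrac32G^4+\tfrac32G^3H-\tfrac98G^2H^2
+\half W^2G^2\bigr)-\half\eta^4G^4 .
\end{align}
The fourth-order energy is therefore
\begin{equation}
\E_4=-\frac{\hbar\bar c}{4\pi a^2}
\bigl(C_{40}\lambda^4+C_{22}\lambda^2\eta^2+C_{04}\eta^4\bigr),
\label{E4}
\end{equation}
with
\begin{equation}
C_{40}=-\tfrac{5609}{1153152}S_0-\tfrac{2485}{9984}S_2,\quad
C_{22}=\tfrac{241}{11088}S_0+\tfrac{29}{96}S_2,\quad
C_{04}=-\tfrac1{112}S_0-\tfrac{13}{32}S_2 .
\label{CS}
\end{equation}

\subsection{Fourth order: a quadratic relation}

The two sums are related through the poles of $b$ at negative order. To derive
the relation we need the large-$z$ expansion of $b(z)$ uniformly in
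$\re z\ge-1$.

For $g$ decaying as a high power, the equation $Lg=e$ is equivalent to
\[
g(z)=\sum_{k\ge0}\frac1{P(z+k+\half)}\sum_{j>k}(e-Qg)(z+j).
\]
In the region $\re z\ge0$, $|z|\ge z_0$, one has
$\sum_{j\ge0}|z+j|^{-p}\le|z|^{1-p}(Cp^{-1/2}+1/z_0)$. For large $p$ and
$z_0$, the right side is thus a contraction in the norm $\sup|z|^p|g|$. Let
$b^{(J)}$ be the expansion of $b$ through $z^{-2J}$, and take
$e=-2z-Lb^{(J)}$ and $p=2J+2$. The fixed point is analytic and equals
$b-b^{(J)}$ on the real axis, by uniqueness there. Hence
$b-b^{(J)}=O(|z|^{-p})$ throughout the region. One step of the recurrence
extends this to $\re z\ge-1$.

Now define
\begin{equation}
\Psi(z)=\sum_{n\in\mathbb Z}\frac{b_n}{z-n}-\pi\cot(\pi z)\,b(z),
\end{equation}
which is analytic for $\re z>-1/4$. Insert
\[
\frac1{z-n}=\sum_{j<2J}\frac{n^j}{z^{j+1}}+\frac{n^{2J}}{z^{2J}(z-n)},
\]
and use $\rsum g(n)/(z-n)=g(z)\pi\cot\pi z$ for polynomials $g$. The
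polynomial part of $n^{2J}b_n$ produces $b^{(J)}(z)\pi\cot\pi z$, which
cancels against the second term of $\Psi$. At a fixed distance from the
integers we therefore have
\begin{equation}
\Psi(z)\sim S_0z^{-1}+S_2z^{-3}+S_4z^{-5}+\cdots,\qquad \re z\ge-1 .
\label{Psias}
\end{equation}

The difference $(L_z-L_n)(z-n)^{-1}$ is a polynomial in $z$ and $n$. Summation
by parts and Eq.~\eqref{rec} then show that $L\Psi$ is a polynomial, because
the two terms $-2\pi z\cot\pi z$ cancel. Since $Lz^{-1}=80z^2+5+O(z^{-2})$ and
$Lz^{-3}=80+O(z^{-2})$,
\begin{equation}
L\Psi=80S_0z^2+5S_0+80S_2\equiv f(z).
\label{LPsi}
\end{equation}
Near $z=0$, this equation also shows that $\Psi$ is regular at $-1$.

Green's identity for $L$ reads $f(z)[\Psi(z)+\Psi(-z)]=\Delta\Omega(z)$, where
\[
\Omega(\nu)=P(\nu)\bigl[\Psi(\half+\nu)\Psi(\half-\nu)
-\Psi(-\half+\nu)\Psi(-\half-\nu)\bigr].
\]
Integrate it along the imaginary axis. The left side gives $2\int f\Psi\,dz$.
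Deforming the path into a large semicircle on the right, we see that this is
$2\pi i$ times the coefficient of $1/z$ in $f\Psi$. On the right side,
$\Omega$ decays faster than any power in the strip $|\re\nu|\le\half$, since
the series \eqref{Psias} is odd. Hence
\begin{equation}
5S_0(S_0+32S_2)=\sum_{|\re\nu|<1/2}\mathrm{Res}\,\Omega .
\label{resid}
\end{equation}

The poles of $b$ come from the small-$y$ expansion
\[
2z\,I_zK_z=1+\frac{y^2}{2(1-z^2)}+\cdots
-\chi(z)\,y^{2z}\Bigl[1+\frac{y^2}{4(1+z)}+\frac{y^4}{32(1+z)(2+z)}
+\cdots\Bigr]^2,
\]
where $\chi(z)=4^{-z}\Gamma(1-z)/\Gamma(1+z)$. In $-1<\re z<0$ they are
simple. The one at $-\half$ is removed from $\Psi$ by the cotangent. At
$z=-\frac14,-\frac34,-\frac13,-\frac23$ the residues of $b$ are, respectively,
\[
2\chi^4,\qquad \tfrac{32}{45}\chi^4,\qquad -\tfrac{27}8\chi^3,\qquad
-\tfrac{729}{640}\chi^3 .
\]
Now $\chi(-\frac14)\chi(-\frac34)=\frac34$ and
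$\chi(-\frac13)\chi(-\frac23)=\frac89$. The product of the residues of $\Psi$
is therefore $-9\pi^2/20$ for the first pair of poles and $-9\pi^2/10$ for the
second.

The residues of $\Omega$ at $\nu=\pm\frac14$ and $\nu=\pm\frac16$ are these
products multiplied by $P'(\frac14)=\frac58$ and $P'(\frac16)=-\frac5{18}$.
Their sum is $2\pi^2(-\frac9{32}+\frac14)=-\pi^2/16$, so Eq.~\eqref{resid}
becomes
\begin{equation}
S_0(S_0+32S_2)=-\frac{\pi^2}{80}.
\label{quad}
\end{equation}

\subsection{Fourth order: the remaining sum}

We evaluate $S_0$ by relating it to the sum of
$\beta_n=\int_0^\infty dx\,xJ_n^8(x)$. For $|\re z|<1/4$ and $-4\le j\le4$,
let
\begin{equation}
e_j(z)=\int_0^\infty dx\,x\,J_z^{4+j}(x)J_{-z}^{4-j}(x).
\end{equation}
For $0\le k\le4$, the function $K_z^4I_z^kI_{-z}^{4-k}$ is $O(|y|^{-4})$ in
$|\arg y|\le\pi/2$, so its integral may be rotated to either imaginary
half-axis. Using $I_{-z}-I_z=(2/\pi)\sin(\pi z)K_z$, we find for both signs
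\begin{equation}
\Bigl(\frac{2\sin\pi z}{\pi}\Bigr)^4\int_0^\infty dy\,yK_z^4I_z^kI_{-z}^{4-k}
=-\sum_{l=0}^4(-1)^l\binom4l
\bigl[\exp(\pm i\pi jz)\,e_j\bigr]_{j=k+l-4}.
\label{rot}
\end{equation}
Subtracting the two versions shows that $\sin(\pi jz)e_j$ has vanishing fourth
differences in $j$. Thus
\begin{equation}
\sin(\pi jz)\,e_j(z)=h_1(z)j+h_2(z)j^2+h_3(z)j^3 .
\label{cubic}
\end{equation}
The $h_k$ are fixed linear combinations of the left sides for $j=1,2,3$, which
are analytic in $\re z>-1/4$. Since $e_j(-z)=e_{-j}(z)$, we have
$h_k(-z)=(-1)^kh_k(z)$. The $h_k$ are therefore entire, as is the even
function $e_0$.

These four functions obey the bound
\begin{equation}
e_0,\ h_1,\ h_2,\ h_3=O\bigl(|z|^{-4/3}\exp(4\pi|\im z|)\bigr).
\label{bound}
\end{equation}
By the Phragm\'en--Lindel\"of theorem, it is enough to verify three facts.
\begin{enumerate}
\item They are of exponential type. For $\re z\ge0$ and $x\le1+|z|^2$, this
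follows from Schl\"afli's integral for $J_z$ and Neumann's integral for
$J_zJ_{-z}$ \cite{Watson}. For larger $x$, Hankel's expansion applies
uniformly.
\item They are $O(|z|^{-4/3})$ on the real axis. Let $\mathsf Y_z$ be the
Bessel function of the second kind. For $z\to+\infty$, the uniform Airy
approximations \cite{Olver} bound $J_z^2$ and $|J_z\mathsf Y_z|$ by
$C(|x^2-z^2|+z^{4/3})^{-1/2}$. Hence $e_j=O(z^{-4/3})$ for $j\ge0$.
\item They are $O(|z|^4\exp(4\pi|z|))$ on the imaginary axis. There, the
formula $I_zK_z=\int_0^\infty J_0(2y\sinh t)\exp(-2zt)\,dt$ and one
integration by parts give $|I_zK_z|\le C(1+|z|)\min(1+|\ln y|,1/y)$. So the
five fourth differences of $\cos(\pi jz)e_j$ have the stated bound. They are
linear in $(e_0,h_1,h_2,h_3)$, and the limit of their matrix is found from
$\cot\pi jz\to\mp i\,\mathrm{sgn}\,j$. This limit has rank four, because a
cubic in $j$ can agree with the cubic \eqref{cubic} at $j=1,\dots,4$ and with
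its negative at $j=-4,\dots,-1$ only if both vanish.
\end{enumerate}

Consider the odd function
\begin{equation}
\Xi(z)=\frac{e_0\cot\pi z-h_1(\cot^2\pi z+\frac13)-8h_3}{\sin^4\pi z}.
\end{equation}
By Eq.~\eqref{bound}, it is $O(|z|^{-4/3})$ on circles of half-integer radius.
Its residues at the integers therefore sum to zero.

To compute them, put $\varphi=\pi(z-n)$ with $n\ge0$. For $0\le j\le4$,
\[
\sin(\pi jz)\,e_j=\sin(j\varphi)\int_0^\infty dx\,x\,J_z^{4+j}
(J_z\cos\varphi-\mathsf Y_z\sin\varphi)^{4-j}.
\]
The coefficient of $\varphi^l$ is a polynomial in $j$ of degree at most $l$.
Hence $h_k=O(\varphi^k)$, and $h_1=\beta_n\varphi+O(\varphi^2)$. Take the mean
of the two versions of Eq.~\eqref{rot} for $k=4$, continue it to $z$ near $n$,
and insert $j\cot j\varphi=\varphi^{-1}-j^2\varphi/3-j^4\varphi^3/45-\cdots$.
This gives
\[
e_0-\frac{h_1}{\varphi}-8\varphi h_3
=\Bigl(\frac8{15}\beta_n-\frac{16}{\pi^4}b_n\Bigr)\varphi^4+O(\varphi^5).
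\]
Multiply by $\cot\varphi$ and use
$\varphi^{-1}\cot\varphi=\cot^2\varphi+\frac13-\frac4{45}\varphi^2
+O(\varphi^4)$. We find that $\Xi$ has at most simple poles at $\pm n$, with
residue $\pi^{-1}(\frac49\beta_n-16\pi^{-4}b_n)$. Therefore
\begin{equation}
S_0=\frac{\pi^4}{36}\sum_{n\in\mathbb Z}\beta_n .
\label{transfer}
\end{equation}

The addition theorem $J_0(2x\sin\psi)=\sum_nJ_n^2(x)\exp(2in\psi)$ now gives
\begin{equation}
\sum_n\beta_n=\int_{[0,\pi]^3}\frac{d^3\psi}{\pi^3}
\int_0^\infty dx\,x\prod_{i=1}^4J_0(r_ix),\qquad
r_i=2\sin\psi_i,\quad\sum_{i=1}^4\psi_i=\pi .
\label{four}
\end{equation}
The order of integration may be changed by dominated convergence. Indeed,
Hankel's expansion bounds every truncated $x$ integral by
$C|r_1r_2r_3r_4|^{-1/2}$ times one plus the absolute logarithms of the $|r_i|$
and of $|r_1\pm r_2\pm r_3\pm r_4|$. The first factor is in $L^p$ for $p<3/2$,
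and the second is in every $L^p$ with $p<\infty$.

The inner integral is Nicholson's (Ref.~\cite{Watson}, \S13.46). For the sides
$r_i>0$ of a quadrilateral, put $16T^2=\prod_i(r_1+r_2+r_3+r_4-2r_i)$ and
$\kappa=r_1r_2r_3r_4/T^2$. Then
\begin{equation}
\int_0^\infty dx\,x\prod_{i=1}^4J_0(r_ix)=\frac{\mathcal K(\kappa)}{\pi^2T},
\qquad
\mathcal K(\kappa)=\re\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-\kappa\sin^2\phi}} .
\end{equation}
Reversing one $r_i$ sends $T^2$ to $T^2(1-\kappa)$ and $\kappa$ to
$\kappa/(\kappa-1)$. By the imaginary-modulus transformation, the formula
therefore also covers the points of Eq.~\eqref{four} with $r_4<0$.

Let $p_1,p_2,p_3$ be the cosines of $\psi_1+\psi_2$, $\psi_1+\psi_3$ and
$\psi_2+\psi_3$. Elementary trigonometry gives
\[
T^2=4\Pi,\qquad \Pi=\prod_{i=1}^3(1-p_i^2),\qquad
\kappa=\frac{1-p_1^2-p_2^2-p_3^2+2p_1p_2p_3}{\Pi}.
\]
The passage to the three pair sums preserves uniform measure on the torus, so
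\begin{equation}
\sum_n\beta_n=\frac1{2\pi^5}\int_{[-1,1]^3}\frac{d^3p}{\Pi}\,
\mathcal K(\kappa).
\end{equation}

We trade $p_3$ for $\kappa$. It is a root of the quadratic
$\kappa\Pi-1+p_1^2+p_2^2+p_3^2-2p_1p_2p_3$, which is nonnegative at
$p_3=\pm1$. The leading coefficient is $\varsigma=1-\kappa(1-p_1^2)(1-p_2^2)$,
and the discriminant is $4\varrho(p_1)\varrho(p_2)$, where
$\varrho(p)=(1-p^2)(1-\kappa+\kappa p^2)$. Apart from a null set, there are
two roots in $(-1,1)$ when the discriminant is positive and
$\varsigma>|p_1p_2|$, and none otherwise. Now $\varsigma-p_2^2$ has the sign
of $\varrho(p_1)$, and similarly with the indices exchanged. The condition is
thus that both $\varrho(p_i)$ be positive. The density of $\kappa$ under
$d^3p/\Pi$ is consequently
$(\int_{\varrho>0}dp/\sqrt\varrho\,)^2=4\mathcal K^2(\kappa)$, and
\begin{equation}
\sum_n\beta_n=\frac2{\pi^5}\int_{-\infty}^\infty\mathcal K^3(\kappa)\,d\kappa
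=\frac4{\pi^5}\int_0^1\bigl[\mathbf K'^3+k\mathbf K^3+\mathbf K^3\bigr]dk .
\end{equation}
Here $\mathbf K$ and $\mathbf K'$ are the complete elliptic integrals of
moduli $k$ and $\sqrt{1-k^2}$. The three terms come from $\kappa=1-k^{-2}$,
$k^2$ and $k^{-2}$.

The first integral was conjectured by Wan \cite{Wan} and proved by Zhou
\cite{Zhou} (see also Ref.~\cite{RWZ}) to be
\[
\int_0^1\mathbf K'^3\,dk=\frac{\Gamma^8(1/4)}{128\pi^2}.
\]
The other two are $\frac15$ and $\frac3{10}$ of the first \cite{Wan}. This
follows from $\int k\mathbf K^3=\int k\mathbf K'^3$ and Landen's
transformation, which gives $\int\mathbf K'^3=2\int(1+k)\mathbf K^3$ and
$4\int\mathbf K^3=\int(1+k)\mathbf K'^3$. So
$\sum_n\beta_n=3\Gamma^8(1/4)/(64\pi^7)$. Equations \eqref{transfer} and
\eqref{quad} then yield
\begin{equation}
S_0=\frac{\Gamma^8(1/4)}{768\pi^3},\qquad
S_2=-\frac{S_0}{32}-\widetilde S,\qquad
\widetilde S=\frac{3\pi^5}{10\,\Gamma^8(1/4)} .
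\end{equation}
Substituting in Eq.~\eqref{CS}, we arrive at the coefficients of the
fourth-order energy \eqref{E4}:
\begin{equation}
\begin{aligned}
C_{40}&=\frac{215059}{73801728}S_0+\frac{2485}{9984}\widetilde S
\approx0.004419,\\
C_{22}&=\frac{8725}{709632}S_0-\frac{29}{96}\widetilde S\approx0.014487,\\
C_{04}&=\frac{27}{7168}S_0+\frac{13}{32}\widetilde S\approx0.005972 .
\end{aligned}
\label{Cfinal}
\end{equation}
All three are positive, so $\E_4<0$ for any two distinct media.

\section{Concluding remarks}

The zeta-regularized energy of the dilute cylinder is $\E_3+\E_4$ through
fourth order. For the purely dielectric cylinder in vacuum studied in
Ref.~\cite{RM}, $\lambda=\eta=\half\ln\varepsilon$ and
$\bar c=\varepsilon^{-1/4}$. Up to terms of fifth order and terms vanishing at
$s=-1$,
\begin{equation}
\E(s)=-\frac{\hbar\bar c}{\pi a^2}\left\{\frac{\ln^3\varepsilon}{10010}
\left[\frac1{s+1}+\ln\frac{\Lambda a}{\bar c}+\gamma
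+\frac{4755143}{480480}\right]
+\frac{C_{40}+C_{22}+C_{04}}{64}\ln^4\varepsilon\right\}.
\end{equation}

Because of the pole, the third-order constant is specific to the
regularization \eqref{def}, and it changes if $\Lambda$ is redefined. The
whole third order, however, is odd under exchange of the media. The mean
energy of a rod and of the complementary cavity therefore begins with $\E_4$,
which contains neither a pole nor an arbitrary scale. Its sign corresponds to
an inward stress.

For equal light speeds, $\E_4$ is the leading term of the energy of a single
cylinder. With
$\xi=(\varepsilon_1-\varepsilon_2)/(\varepsilon_1+\varepsilon_2)
=\tanh(\eta/2)$, that term is
\begin{equation}
-\frac{\hbar\bar c\,\xi^4}{a^2}\left[\frac{9\,\Gamma^8(1/4)}{458752\,\pi^4}
+\frac{39\,\pi^4}{80\,\Gamma^8(1/4)}\right]
\approx-0.007604\,\frac{\hbar\bar c\,\xi^4}{a^2}.
\end{equation}
The numerical integration of Ref.~\cite{NP} gave $-0.007602$, which is within
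$0.03\%$ of this value.

Our pole corresponds to the heat kernel coefficient
$a_2=(64\pi/5005)(c_2-c_1)^3/(c_2a)^2$ at leading order. Reference \cite{BP}
has the same order and sign, but quotes $9/88$ in place of $64/5005$, which is
larger by the factor $8\times4095/4096$. We have not traced the origin of this
difference. Our residues can be checked without Eq.~\eqref{refl}, by averaging
the coefficient of $q^{-3/2}$ in the Debye series over $0<m/\sqrt q<1$. For
$U^3$, $G^2H$, $GH^2$, $W^2H$ and $H^3$ the averages are $\frac18$, $0$,
$\frac4{1155}$, $\frac2{1155}$ and $\frac{24}{5005}$, in agreement with
Eq.~\eqref{tab3}.

The calculation also locates the limit of the familiar cancellation. Every
term of degree at most two in $U,G,H$ drops out, in whatever order of the
expansion it occurs, while degrees three and four survive. Equations
\eqref{ladder} and \eqref{refl} hold in all degrees. We do not know whether
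the sums to which they reduce the fifth and higher orders have closed forms.

\end{document}
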